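\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Schur powers and vanishing]
{Bott's vanishing theorem for Schur powers on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sch}{\mathbb S}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We extend the Bott--Danilov--Steenbrink vanishing theorem from exterior powers to all Schur powers of the cotangent sheaf of a $\mathbb Q$-factorial projective toric variety in characteristic zero. The positivity required of the twist is independent of the dimension and is optimal for every partition: it is exactly what Bott's theorem requires on projective space. For tensor products of exterior powers on non-singular toric varieties, we obtain the optimal bound in every characteristic.
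\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Bott's theorem \cite{bott} computes the cohomology of every twist of every Schur power of the cotangent bundle of $\mathbb P^n$. Its toric version treats only the exterior powers. See \cite[7.5.2]{danilov}, \cite[Section 7]{bc}, \cite[Theorem 5]{btlm}, \cite{mustata}, and the proof by multiplication maps in \cite{fujino}. In this paper we treat all Schur powers. Here is our first result.

\begin{thm}[Main theorem I]\label{main}
Let $X$ be a projective toric variety over a field of characteristic zero, $B$ a reduced torus invariant Weil divisor on $X$, and $\lambda$ a partition. Let $D$ be an ample torus invariant $\mathbb Q$-divisor with $\Supp\{D\}\subset B$. Assume that, for every torus invariant prime divisor $D_j\not\subset B$, the divisor $D_j$ is $\mathbb Q$-Cartier and $D-e(\lambda)D_j$ is ample. Then
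$$
H^i\bigl(X,(\Sch_\lambda\widetilde\Omega^1_X(\log B)\otimes\mathcal O_X(\lfloor D\rfloor))^{**}\bigr)=0
$$
for every $i>0$.
\end{thm}

The notation in the statement is as follows.

\begin{defn}\label{defe}
Let $a_1\geq\cdots\geq a_r\geq 1$ be the lengths of the columns of $\lambda$, so that $\lambda'=(a_1,\dots,a_r)$ is the conjugate partition. We put
$$
e(\lambda)=(a_1+1)+\cdots+(a_{r-1}+1),\qquad e(\emptyset)=0.
$$
The last column does not contribute. The Schur functor $\Sch_\lambda$ is $\wedge^a$ for $\lambda=(1^a)$, where $e(\lambda)=0$, and $\Sym^r$ for $\lambda=(r)$, where $e(\lambda)=2r-2$. The sheaf in Theorem \ref{main} is the direct image of $\Sch_\lambda\Omega^1_W(\log B)\otimes\mathcal O_W(\lfloor D\rfloor)$, where $W\subset X$ is the union of the orbits of codimension at most one. We write $\lfloor D\rfloor$ and $\{D\}$ for the round-down and the fractional part of $D$.
\end{defn}

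If $\lambda$ has at most one column, then the only positivity assumption is that $D$ is ample. For $\mathbb Q$-factorial $X$ in characteristic zero, this case contains the known vanishing theorems of Bott, Kodaira, Musta\c t\u a, and Kawamata--Viehweg type for ample divisors (see \cite{mustata}, \cite{fujino}, and \cite{wei}). On a non-singular variety, the assumption can be checked on curves.

\begin{cor}[Bott vanishing for Schur powers]\label{smooth}
Let $X$ be a non-singular projective toric variety in characteristic zero and $B$ a reduced torus invariant divisor. Let $L$ be a line bundle with $L\cdot C>e(\lambda)$ for every torus invariant curve $C$. Then $H^i(X,\Sch_\lambda\Omega^1_X(\log B)\otimes L)=0$ for every $i>0$.
\end{cor}

The bound is optimal for every partition, in every dimension in which the Schur power is non-zero. In other words, projective space is the worst case.

\begin{cor}[Transfer from projective space]\label{transfer}
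Let $n,\ell\geq 1$, and let $\lambda$ have at most $n$ rows. In characteristic zero, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $H^i(\mathbb P^n,\Sch_\lambda\Omega^1_{\mathbb P^n}\otimes\mathcal O(t))=0$ for all $i>0$ and $t\geq\ell$.
\item[(b)] $H^i(X,\Sch_\lambda\Omega^1_X\otimes L)=0$ for all $i>0$, all non-singular projective toric $n$-folds $X$, and all line bundles $L$ of degree at least $\ell$ on every torus invariant curve.
\item[(c)] $\ell>e(\lambda)$.
\end{itemize}
\end{cor}

Our second result holds over any field and has a different proof.

\begin{thm}[Main theorem II]\label{main2}
Let $X$ be a non-singular projective toric variety over a field of arbitrary characteristic, $B$ a reduced torus invariant divisor, and $a_1,\dots,a_r$ positive integers. Let $L$ be a line bundle with
$$
L\cdot C\geq a_1+\cdots+a_r+r-1
$$
for every torus invariant curve $C$. Then
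$$
H^i\bigl(X,\Omega^{a_1}_X(\log B)\otimes\cdots\otimes\Omega^{a_r}_X(\log B)\otimes L\bigr)=0
$$
for every $i>0$.
\end{thm}

For $r\geq2$, this bound cannot be lowered (see Example \ref{sharp}). For tensor powers of $\Omega^1_X$ it is optimal on each individual variety, in the following sense.

\begin{cor}[A converse]\label{converse}
Let $L$ be an ample line bundle on a non-singular projective toric variety $X$ over any field, and let $r\geq1$. Then $L\cdot C\geq 2r-1$ for every torus invariant curve $C$ if and only if $H^i(X,(\Omega^1_X)^{\otimes s}\otimes L)=0$ for all $i>0$ and $1\leq s\leq r$.
\end{cor}

Over $\mathbb C$, the first condition says that $L$ is $(2r-1)$-jet ample (see \cite{dirocco}). So Corollary \ref{converse} characterizes this property by cohomology.

Let us compare these results with earlier work. Manivel \cite{manivel} proved vanishing theorems on toric varieties for $\Omega^a_X$ twisted by Schur powers of a positive vector bundle. Theorems of this kind involve a power of the determinant, so the bounds that they give for Schur powers of $\Omega^1_X$ grow with $\dim X$. The methods of \cite{btlm}, \cite{fujino}, and \cite{kt} realize $\Omega^a_X$ as a direct summand of its push-forward by an endomorphism. This gives vanishing for every ample twist, which is false for $\Sym^2\Omega^1_{\mathbb P^1}$.

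We use multiplication maps only through the vanishing theorem for round-downs in \cite{fujino}. Together with the Euler sequence of \cite{bc}, it reduces the problem to a finite dimensional Koszul complex for each character of the torus. We show that the Laplacian of this complex is positive, following the idea of Kostant's proof of Bott's theorem \cite{kostant}. Unlike in the homogeneous case, the metric has to be chosen separately for each character. We choose it by the rescaling argument of Barthe \cite{barthe} and Forster \cite{forster}. The negative part of the Laplacian is then controlled by Jucys--Murphy elements, whose extreme eigenvalue gives precisely $e(\lambda)$.

In positive characteristic, we replace the metric by Edmonds' theorem on disjoint bases \cite{edmonds}. Weight spaces of symmetric differentials are related to linear systems with assigned multiple points (see \cite{ghps}), and for such systems matroid partition was used by Nagel and Trok \cite{nt}.

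This work was motivated by Oda's conjecture \cite{oda} on the surjectivity of $H^0(L)\otimes H^0(L')\to H^0(L\otimes L')$ for ample line bundles. See \cite{hh} for its present status. We do not settle that conjecture. We prove only its analogue on finite infinitesimal neighborhoods of the diagonal (Corollary \ref{diag}).

The paper is arranged as follows. Section \ref{sec2} contains the reduction to Koszul complexes and the proof of Theorem \ref{main}. In Section \ref{sec3}, we prove Theorem \ref{main2}. Section \ref{sec4} treats the sharpness of the bounds and the application to the diagonal. Section \ref{sec5} is an appendix on the relative form of Theorem \ref{main}.

Throughout, $k$ is the base field, which need not be algebraically closed. Toric varieties are normal and are defined by fans. Ample and nef $\mathbb Q$-divisors are $\mathbb Q$-Cartier by definition.

\section{Koszul complexes and vanishing theorems}\label{sec2}

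We begin with constructions that are common to both main theorems.

\begin{say}[Notation]\label{notation}
Let $X=X(\Delta)$ be a projective toric variety with character lattice $M$. Let $v_1,\dots,v_\nu$ be the primitive generators of the rays of $\Delta$, and $D_1,\dots,D_\nu$ the corresponding divisors. For a cone $\sigma\in\Delta$, we write $j\in\sigma$ when $v_j\in\sigma$. We put
$$
J=\{j\mid D_j\not\subset B\}.
$$
We assume that one of the following holds:
\begin{itemize}
\item[(i)] $k$ has characteristic zero and $D_j$ is $\mathbb Q$-Cartier for every $j\in J$;
\item[(ii)] $X$ is non-singular.
\end{itemize}
For $u\in\mathbb Z^\nu$, we put $D_u=\sum u_jD_j$ and $|u|=\sum u_j$, and we identify torus invariant Weil divisors with elements of $\mathbb Z^\nu$. Vectors are compared coordinatewise. The indicator vector of a set $I$ is $\one_I$. For $m\in M$, we put $\Div m=(\langle m,v_j\rangle)_j$.

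Let $V$ be the cokernel of the map
$$
M\otimes k\to k^J,\qquad m\mapsto(\langle m,v_j\rangle)_{j\in J},
$$
and let $d_j\in V$ be the image of the $j$-th unit vector. We call $T\subset J$ a \emph{base} if $(d_j)_{j\in T}$ is a basis of $V$. Under (i) or (ii), the map $M\otimes k\to k^{J\cap\sigma}$ is surjective for every $\sigma\in\Delta$. Hence
\begin{equation}\label{span}
J\setminus\sigma\ \text{contains a base for every }\sigma\in\Delta.
\end{equation}
\end{say}

\begin{say}[The Euler sequence]\label{euler}
Let $R=k[x_1,\dots,x_\nu]$ be the Cox ring \cite{cox} with its $\mathbb Z^\nu$-grading, and put $R_\sigma=R[x_j^{-1}\mid j\notin\sigma]$. For a $\mathbb Z^\nu$-graded $R$-module $P$ and $c\in\mathbb Z^\nu$, we define a sheaf $P^\sim(c)$ on $X$ by
$$
\Gamma(U_\sigma,P^\sim(c))=\bigoplus_{m\in M}(P\otimes_RR_\sigma)_{c+\Div m}.
$$
This functor is exact, and $R(-u)^\sim(c)=\mathcal O_X(D_{c-u})$. Moreover,
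\begin{equation}\label{sections}
H^0(X,R(-u)^\sim(c))=\bigoplus_{m\in M}R(-u)_{c+\Div m}.
\end{equation}

Let $F$ be the free $R$-module with basis $\theta_j$, $j\in J$, where $\deg\theta_j=\deg x_j$. We define
$$
\varphi:F\to V\otimes R,\qquad\varphi(\theta_j)=x_jd_j,
$$
and put $G=\ker\varphi$. By \eqref{span}, $\varphi$ is a split surjection over every $R_\sigma$. If $M_0$ is the kernel of $M\otimes k\to k^J$, then
$$
\{g\in M\otimes R\mid\langle g,v_j\rangle\in x_jR\text{ for all }j\in J\}\simeq(M_0\otimes R)\oplus G.
$$
On the non-singular open set $W$, the left hand side defines the sheaf of those $1$-forms with logarithmic poles along $\sum D_j$ whose residues along $D_j$ vanish for $j\in J$. Therefore
\begin{equation}\label{split}
\Omega^1_W(\log B)\simeq(M_0\otimes\mathcal O_W)\oplus\mathcal E,\qquad\mathcal E=G^\sim(0)|_W.
\end{equation}
For $B=0$, we have $M_0=0$, and this is the usual Euler sequence.
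\end{say}

\begin{say}[The Koszul complex]\label{koszul}
Let $U$ be a vector space with basis $u_1,\dots,u_r$. We consider
$$
K=\wedge_R^\bullet(F\otimes U)\otimes\Sym^\bullet(V\otimes U).
$$
We put $\theta_{j\alpha}=\theta_j\otimes u_\alpha$. The differential $\delta$ is the odd derivation, linear over $R\otimes\Sym^\bullet(V\otimes U)$, with
$$
\delta\theta_{j\alpha}=x_j\,(d_j\otimes u_\alpha).
$$
The cohomological degree is the degree in $\Sym^\bullet(V\otimes U)$. The differential preserves the $\mathbb Z^\nu$-grading and commutes with $\GL(U)$.

Over $R_\sigma$, a splitting of $\varphi$ identifies $K$ with the tensor product of $\wedge^\bullet(G\otimes U)$ and the Koszul complex of the identity of $V\otimes U$. Thus $K\otimes R_\sigma$ is a right resolution of $\wedge^\bullet(G\otimes U)\otimes R_\sigma$ in every characteristic.
\end{say}

The positivity of $D$ enters through the next lemma. Similar inequalities at the vertices of Fano polytopes appear in \cite{casagrande}.

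\begin{lem}\label{vertices}
Let $D$ be a nef torus invariant $\mathbb Q$-divisor with $\Supp\{D\}\subset B$. Let $\ell>0$ be a rational number such that $D-\ell D_j$ is nef for every $j\in J$. If $m\in M$ and $z=\lfloor D\rfloor+\Div m\geq0$, then there is a convex combination $\omega$ of indicator vectors of bases such that $\ell\omega\leq z$.
\end{lem}

\begin{proof}
We write $D=\sum c_jD_j$ and put $h_j(y)=\langle y,v_j\rangle+c_j$ for $y\in M_{\mathbb R}$. For a maximal cone $\sigma$, let $m_\sigma$ be the point with $h_j(m_\sigma)=0$ for all $j\in\sigma$. Since $D$ is nef, the polytope $P_D=\{y\mid h_j(y)\geq0\text{ for all }j\}$ is the convex hull of the $m_\sigma$. If $j\in J\setminus\sigma$, then $m_\sigma$ is also the point attached to $\sigma$ by the nef divisor $D-\ell D_j$. Hence $h_j(m_\sigma)\geq\ell$.

We have $m\in P_D$, so $m$ is a convex combination $\sum t_\sigma m_\sigma$. For $j\in J$, the coefficient $c_j$ is an integer, and therefore
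$$
z_j=h_j(m)\geq\ell\sum_{\sigma\not\ni j}t_\sigma.
$$
We choose bases $T_\sigma\subset J\setminus\sigma$ by \eqref{span} and put $\omega=\sum t_\sigma\one_{T_\sigma}$.
\end{proof}

From now until \ref{proofmain}, the characteristic is zero. All our complexes are defined over $\mathbb Q$, so we may take $k=\mathbb R$. The following lemma is the rescaling argument of \cite{barthe} and \cite{forster} in the form that we need.

\begin{lem}\label{metric}
Let $z\in\mathbb Z^\nu_{\geq0}$ and $\ell>e\geq0$. Assume that $\ell\omega\leq z$ for a convex combination $\omega$ of indicator vectors of bases. Then there are an inner product on $V$ and positive multiples $d'_j$ of the vectors $d_j$ such that
$$
\sum_{j\in J}z_j\langle d'_j,\xi\rangle d'_j=\xi\quad(\xi\in V),\qquad e\,|d'_j|^2<1\quad(j\in J).
$$
\end{lem}

\begin{proof}
We may assume $V\neq0$, and we write its elements as column vectors. Put $J_+=\{j\in J\mid z_j>0\}$. Every base that occurs in $\omega$ with positive coefficient is contained in $J_+$. Thus, for $y\in\mathbb R^{J_+}$, the matrix
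$$
A(y)=\sum_{j\in J_+}\exp(y_j)\,d_jd_j^{\mathsf T}
$$
is positive definite. By the Cauchy--Binet formula, $\det A(y)$ is a linear combination with positive coefficients of the functions $\exp\langle\one_T,y\rangle$, where $T$ runs over the bases in $J_+$. Since $\max_T\langle\one_T,y\rangle\geq\langle\omega,y\rangle$, the function
$$
g(y)=\log\det A(y)-\langle\omega,y\rangle
$$
is bounded below.

Let $\varepsilon>0$, and let $y$ minimize $g(y)+\varepsilon\sqrt{1+\|y\|^2}$. The gradient of $g$ at $y$ has norm at most $\varepsilon$. Hence
$$
\exp(y_j)\,d_j^{\mathsf T}A(y)^{-1}d_j\leq\omega_j+\varepsilon\qquad(j\in J_+).
$$
We put $\langle\xi,\eta\rangle=\xi^{\mathsf T}A(y)^{-1}\eta$, and $d'_j=(\exp(y_j)/z_j)^{1/2}d_j$ for $j\in J_+$. Then the required identity holds, and $|d'_j|^2\leq1/\ell+\varepsilon$. This gives $e|d'_j|^2<1$ when $\varepsilon$ is small. For $j\in J\setminus J_+$, we take any sufficiently small positive multiple of $d_j$.
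\end{proof}

Let $\lambda$ have columns $a_1\geq\cdots\geq a_r\geq 1$, and take $\dim U=r$. We write $K^\lambda$ for the $\Sch_{\lambda'}U$-isotypic component of $K$. The next proposition is the heart of the proof.

\begin{prop}\label{key}
Let $z\in\mathbb Z^\nu_{\geq0}$. Assume that $\ell\omega\leq z$ for some $\ell>e(\lambda)$ and some convex combination $\omega$ of indicator vectors of bases. Then $H^i(K^\lambda_z)=0$ for every $i>0$.
\end{prop}

\begin{proof}
Rescaling the $\theta_j$ rescales the $d_j$. By Lemma \ref{metric}, we may therefore assume that
\begin{equation}\label{balanced}
\sum_{j\in J}z_jP_j=\mathrm{id}_V,\qquad |d_j|^2\leq\kappa\ \ (j\in J),\qquad\kappa\,e(\lambda)<1,
\end{equation}
where $P_j\xi=\langle d_j,\xi\rangle d_j$ and $\kappa\geq 0$. We take $u_1,\dots,u_r$ to be orthonormal. We may assume $i\leq|\lambda|$, since the higher terms of $K^\lambda$ vanish.

\emph{Step} 1. We give $K$ the standard inner product on a tensor product of polynomial and exterior algebras. Thus the adjoints of multiplication by $x_j$ and by $\theta_{j\alpha}$ are $\partial/\partial x_j$ and $\partial_{j\alpha}=\partial/\partial\theta_{j\alpha}$. Let $b^*_{j\alpha}$ be multiplication by $d_j\otimes u_\alpha$, and let $b_{j\alpha}$ be its adjoint. We put
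$$
\psi_{j\alpha}=x_j\partial_{j\alpha},\qquad\psi^*_{j\alpha}=\theta_{j\alpha}\frac{\partial}{\partial x_j}.
$$
Then $\delta=\sum_{j,\alpha}b^*_{j\alpha}\psi_{j\alpha}$. The operators $b$ and $b^*$ commute with $\psi$ and $\psi^*$. With Kronecker symbols, we have
\begin{align*}
b_{h\beta}b^*_{j\alpha}-b^*_{j\alpha}b_{h\beta}&=\delta_{\alpha\beta}\langle d_h,d_j\rangle,\\
\psi_{j\alpha}\psi^*_{h\beta}+\psi^*_{h\beta}\psi_{j\alpha}&=\delta_{hj}\Bigl(\delta_{\alpha\beta}\,x_j\frac{\partial}{\partial x_j}+\theta_{j\beta}\partial_{j\alpha}\Bigr).
\end{align*}
It follows that
$$
\delta\delta^*+\delta^*\delta=\sum_{j,\alpha,\beta}b^*_{j\alpha}b_{j\beta}\Bigl(\delta_{\alpha\beta}\,x_j\frac{\partial}{\partial x_j}+\theta_{j\beta}\partial_{j\alpha}\Bigr)+\sum_{h,j,\alpha}\langle d_h,d_j\rangle\psi^*_{h\alpha}\psi_{j\alpha}.
$$
The last sum is positive semi-definite, because $(\langle d_h,d_j\rangle)$ is a Gram matrix.

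On $K_z$ we have $x_j\partial/\partial x_j=z_j-n_j$, where $n_j=\sum_\alpha\theta_{j\alpha}\partial_{j\alpha}$. By \eqref{balanced}, the operator $\sum_{j,\alpha}z_jb^*_{j\alpha}b_{j\alpha}$ is multiplication by $i$ on $\Sym^i(V\otimes U)$. So on the $i$-th term of $K_z$ we obtain
\begin{equation}\label{bochner}
\delta\delta^*+\delta^*\delta\geq i-\Theta,\qquad\Theta=\sum_{j,\alpha,\beta}b^*_{j\alpha}b_{j\beta}\bigl(\delta_{\alpha\beta}n_j-\theta_{j\beta}\partial_{j\alpha}\bigr).
\end{equation}
The operator $\Theta$ is self-adjoint. Both $\Theta$ and $\delta^*$ commute with $\GL(U)$, so they preserve $K^\lambda_z$.

\emph{Step} 2. We bound the eigenvalues of $\Theta$ on the $i$-th term of $K^\lambda_z$. Put $d=|\lambda|$ and $p=d-i$. Setting all $x_j$ equal to $1$ embeds this term in the $\Sch_{\lambda'}U$-isotypic part of
$$
\wedge^p(\mathbb R^J\otimes U)\otimes\Sym^i(V\otimes U)\subset\bigl((\mathbb R^J)^{\otimes p}\otimes V^{\otimes i}\bigr)\otimes U^{\otimes d}.
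$$
The operator $\Theta$ does not involve the $x_j$. Let $\pi_j$ be the projection of $\mathbb R^J$ onto its $j$-th axis, and let $E_{\alpha\beta}$ be the matrix units of $U$. Then $b^*_{j\alpha}b_{j\beta}$ and $\theta_{j\beta}\partial_{j\alpha}$ are the derivations that extend $P_j\otimes E_{\alpha\beta}$ and $\pi_j\otimes E_{\beta\alpha}$, respectively. The operator $\sum_{\alpha,\beta}E_{\beta\alpha}\otimes E_{\alpha\beta}$ exchanges the two factors of $U\otimes U$. Hence $\Theta$ is the restriction of
$$
\widetilde\Theta=\sum_{1\leq f\leq p<g\leq d}A_{fg}\otimes(1-s_{fg}),\qquad A_{fg}=\sum_{j\in J}\pi_j^{(f)}P_j^{(g)}.
$$
Here a superscript indicates the tensor factor on which an operator acts, and $s_{fg}$ exchanges the $f$-th and $g$-th factors of $U^{\otimes d}$.

Eigenvalues do not depend on an inner product, so we now use the product inner product on the tensor space. The operator $A_{fg}$ is block diagonal with blocks $P_j^{(g)}$. Thus $0\leq A_{fg}\leq\kappa$. Since $1-s_{fg}\geq0$, we get
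\begin{equation}\label{swap}
\widetilde\Theta\leq\kappa\sum_{g=p+1}^d\ \sum_{f\neq g}(1-s_{fg}).
\end{equation}

\emph{Step} 3. By Schur--Weyl duality, the symmetric group acts on the $\Sch_{\lambda'}U$-isotypic part of $U^{\otimes d}$ by copies of its irreducible representation of shape $\lambda'=(a_1,\dots,a_r)$. For fixed $g$, the element $\sum_{f\neq g}s_{fg}$ is conjugate to the last Jucys--Murphy element. Its eigenvalues on this representation are the contents of the removable boxes of $\lambda'$ (see \cite{ov}). Each of these has the form $a_h-h$, and so is at least $a_r-r$. Therefore
$$
\sum_{f\neq g}(1-s_{fg})\leq d-1-(a_r-r)=e(\lambda)
$$
on the isotypic part. By \eqref{swap}, every eigenvalue of $\Theta$ on the $i$-th term of $K^\lambda_z$ is at most $i\kappa e(\lambda)$. Now \eqref{balanced} and \eqref{bochner} give
$$
\delta\delta^*+\delta^*\delta\geq i\,(1-\kappa e(\lambda))>0
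$$
on this term. Since $K^\lambda_z$ is finite dimensional, $H^i(K^\lambda_z)=0$.
\end{proof}

\begin{say}[Proof of Theorem \ref{main}]\label{proofmain}
By \eqref{split}, $\Sch_\lambda\Omega^1_W(\log B)$ is a direct sum of sheaves $\Sch_\mu\mathcal E$ with $\mu\subset\lambda$. For such $\mu$ we have $e(\mu)\leq e(\lambda)$. So it is enough to prove the vanishing for
$$
\mathcal F=\iota_*\bigl(\Sch_\lambda\mathcal E\otimes\mathcal O_W(\lfloor D\rfloor)\bigr),
$$
where $\iota:W\to X$ is the inclusion.

We use the Cauchy formula $\wedge^\bullet(P\otimes U)=\bigoplus_\mu\Sch_\mu P\otimes\Sch_{\mu'}U$ for projective modules $P$. By \ref{koszul}, the complex $(K^\lambda)^\sim(\lfloor D\rfloor)$ is exact in positive degrees. Its cohomology in degree zero is the kernel of a map of reflexive sheaves, and so it is reflexive. On $W$ it agrees with $\mathcal F\otimes\Sch_{\lambda'}U$. Thus the complex is a right resolution of $\mathcal F\otimes\Sch_{\lambda'}U$.

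We claim that its terms have no higher cohomology. Only the summands $\Sch_\mu F\otimes\Sch_{\mu'}U$ of $\wedge^\bullet(F\otimes U)$ with $\mu\subset\lambda$ contribute to $K^\lambda$. So every term is a direct sum of sheaves $\mathcal O_X(\lfloor D\rfloor-D_u)$, where $u$ is the weight of a semistandard tableau of shape $\mu\subset\lambda$ with entries in $J$. Write $u=u'+\one_I$, where $I$ is the support of $u$. The first column of the tableau has distinct entries. Hence
$$
|u'|\leq|\mu|-\mu'_1\leq a_2+\cdots+a_r\leq e(\lambda).
$$
Therefore $D-D_{u'}$ is a convex combination of $D$ and the divisors $D-e(\lambda)D_j$, $j\in J$, and it is ample. For a small rational number $\varepsilon>0$, the divisor $A=D-D_{u'}-\varepsilon D_{\one_I}$ is still ample. The coefficients of $D$ at $j\in J$ are integers, so $\lfloor A\rfloor=\lfloor D\rfloor-D_u$. By \cite[Corollary 1.7]{fujino}, the round-down of a nef torus invariant $\mathbb Q$-divisor on a complete toric variety has no higher cohomology. This proves the claim.

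By the claim and \eqref{sections},
$$
H^i(X,\mathcal F)\otimes\Sch_{\lambda'}U\simeq\bigoplus_{m\in M}H^i\bigl(K^\lambda_{\lfloor D\rfloor+\Div m}\bigr).
$$
We have $K_z=0$ unless $z\geq0$. Since ampleness is an open condition, there is a rational number $\ell>e(\lambda)$ such that $D-\ell D_j$ is ample for every $j\in J$. Lemma \ref{vertices} and Proposition \ref{key} now show that every summand vanishes for $i>0$. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{smooth}]\label{curves}
Let $X$ be non-singular and projective, over any field. Every extremal ray of its Mori cone is spanned by a torus invariant curve $C$ with $D_j\cdot C\leq1$ for all $j$ (see \cite{reid}, and also \cite[Section 4]{mustata}). Suppose that a divisor $D$ has degree at least $\ell$ on all torus invariant curves, and let $u\geq0$. Then $D-D_u$ is nef if $|u|\leq\ell$, and ample if $|u|<\ell$. Corollary \ref{smooth} follows from Theorem \ref{main} by writing $L\simeq\mathcal O_X(D)$ and taking $\ell=e(\lambda)+1$. \qed
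\end{say}

\section{A variant in arbitrary characteristic}\label{sec3}

In this section, $k$ is any field and $X$ is non-singular. We keep the notation of \ref{notation}--\ref{koszul}.

\begin{say}
For $a\geq1$, let $K(a)$ be the complex
$$
\wedge^aF\to\wedge^{a-1}F\otimes V\to\cdots\to R\otimes\Sym^aV,
$$
placed in degrees $0,\dots,a$. It is the part of weight $a$ of the complex in \ref{koszul} for $\dim U=1$. Over every $R_\sigma$ it is a split resolution of $\wedge^aG\otimes R_\sigma$.

For $t\geq 0$, we say that $z\in\mathbb Z^\nu_{\geq0}$ \emph{contains $t$ bases} if $z\geq\one_{T_1}+\cdots+\one_{T_t}$ for some bases $T_1,\dots,T_t$. If so, and if $0\leq u\leq z$, then $z-u$ contains $\max(t-|u|,0)$ bases.
\end{say}

The following proposition takes the place of Proposition \ref{key}.

\begin{prop}\label{key2}
Assume that $z$ contains $t$ bases. Then
$$
H^i\bigl(K(a_1)\otimes_R\cdots\otimes_RK(a_r)\bigr)_z=0
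$$
whenever $i>0$ and $t+i\geq\sum_{h=1}^r(a_h+1)$.
\end{prop}

We need two lemmas. For $w\in\mathbb Z^\nu_{\geq0}$, we write $K(a)_{\geq w}$ for the sum of the graded pieces of $K(a)$ of degree $\geq w$.

\begin{lem}\label{trunc}
If the support of $w$ contains a base $T$, then $K(a)_{\geq w}$ is homotopy equivalent to a direct sum of modules $R(-w-\one_I)$ with $\#I\leq a$, placed in cohomological degree zero.
\end{lem}

\begin{proof}
For $j\in J$, put $\theta'_j=\theta_j/x_j$ if $w_j>0$, and $\theta'_j=\theta_j$ otherwise. Let $F'$ be the free module on the $\theta'_j$. Comparing monomials, we see that $(\wedge^pF)_{\geq w}=x^w\wedge^pF'$. So $K(a)_{\geq w}$ is the complex associated with $\varphi:F'\to V\otimes R$, shifted in degree by $w$. We have $\varphi(\theta'_j)=d_j$ for $j\in T$. Hence this map is a split surjection with kernel isomorphic to $\bigoplus_{j\in J\setminus T}R\theta'_j$. The associated complex is homotopy equivalent to the $a$-th exterior power of this kernel.
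\end{proof}

\begin{lem}\label{chain}
Let $T_1,\dots,T_t\subset J$ and $u\in\mathbb Z^\nu_{\geq0}$. Let $C_\bullet(t,u)$ be the augmented simplicial chain complex of the family
$$
\Bigl\{A\subset\{1,\dots,t\}\ \Big|\ \sum_{s\notin A}\one_{T_s}\geq u\Bigr\},
$$
with $A$ placed in degree $\#A$. Then $H_q(C_\bullet(t,u))=0$ for $q<t-|u|$.
\end{lem}

\begin{proof}
We use induction on $t$. There is nothing to prove for $t=0$. Let $u'$ be the coordinatewise maximum of $u-\one_{T_t}$ and $0$. Separating the sets that contain $t$ from the others, we see that $C_\bullet(t,u)$ is the mapping cone of the inclusion $C_\bullet(t-1,u)\to C_\bullet(t-1,u')$. If $u'=u$, it is acyclic. Otherwise $|u'|\leq|u|-1$. For $q<t-|u|$, both $H_q(C_\bullet(t-1,u'))$ and $H_{q-1}(C_\bullet(t-1,u))$ then vanish by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key2}]
We use induction on $r$. For $r=0$, the complex is $R$ and the statement is clear. Let $K'$ be the product of the first $r-1$ factors. We put $a=a_r$, $d=\sum_{h<r}a_h$, and $c=d+r-1$. The assumption is $t+i\geq c+a+1$.

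Choose bases $T_1,\dots,T_t$ with $\sum\one_{T_s}\leq z$. For $A\subset\{1,\dots,t\}$, put $w_A=\sum_{s\in A}\one_{T_s}$. The inclusions between the truncations, taken with the usual signs, give a double complex
$$
\cdots\to\bigoplus_{\#A=1}\bigl(K'\otimes K(a)_{\geq w_A}\bigr)_z\to\bigl(K'\otimes K(a)\bigr)_z,
$$
in which $A$ is placed in horizontal degree $-\#A$. Let $\mathcal T$ be its total complex.

First, we show that $H^i(\mathcal T)=0$. The module $K'^{\,p}$ is a direct sum of modules $R(-u)$ with $u\geq0$ and $|u|=d-p$. The horizontal complex coming from $R(-u)$ and $K(a)^{p'}$ is the tensor product of $K(a)^{p'}_{z-u}$ with the chain complex of $\{A\mid w_A\leq z-u\}$. This chain complex is $C_\bullet(t,\bar u)$, where $\bar u$ is the positive part of $u-(z-\sum\one_{T_s})$. In particular, $\bar u\leq u$. By Lemma \ref{chain}, its homology lies in degrees $q\geq t-d+p$. Such homology has total degree
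$$
p+p'-q\leq d+a-t<i.
$$
Hence $H^i(\mathcal T)=0$.

It follows that $H^i(K'\otimes K(a))_z$ is a quotient of $H^{i-1}(\mathcal T')$, where $\mathcal T'$ is the quotient complex of $\mathcal T$ formed by the non-empty sets $A$. So it is enough to show that
$$
H^{i+q-1}\bigl(K'\otimes K(a)_{\geq w_A}\bigr)_z=0\qquad(q=\#A\geq1).
$$
By Lemma \ref{trunc}, this group is a direct sum of groups $H^{i+q-1}(K')_{z'}$ with $z'=z-w_A-\one_I$ and $\#I\leq a$. If $z'\not\geq0$, then $K'_{z'}=0$. Otherwise $z'$ contains $\max(t-q-a,0)$ bases. Since $i+q-1>0$ and
$$
(t-q-a)+(i+q-1)\geq c,
$$
the group vanishes by induction.
\end{proof}

\begin{say}[Proof of Theorem \ref{main2}]\label{proof2}
We write $L\simeq\mathcal O_X(D)$ with $D$ torus invariant, and put $\ell=\sum a_h+r-1$. Since $X$ is non-singular, \eqref{split} holds on all of $X$ with $\mathcal E=G^\sim(0)$. So the sheaf in the theorem is a direct sum of sheaves
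$$
\wedge^{b_1}\mathcal E\otimes\cdots\otimes\wedge^{b_s}\mathcal E\otimes L,\qquad s\geq0,\quad b_h\geq1,\quad\sum(b_h+1)\leq\ell+1.
$$
Such a sheaf is resolved by $(K(b_1)\otimes\cdots\otimes K(b_s))^\sim(D)$. The terms of this complex are sums of line bundles $\mathcal O_X(D-D_u)$ with $u\geq 0$ and $|u|\leq\sum b_h\leq\ell$. They are nef by \ref{curves}, and so have no higher cohomology. Hence the $i$-th cohomology group of the sheaf is
\begin{equation}\label{weights}
\bigoplus_zH^i\bigl(K(b_1)\otimes\cdots\otimes K(b_s)\bigr)_z,
\end{equation}
where $z$ runs over the non-negative vectors of the form $D+\Div m$.

By Proposition \ref{key2}, it remains to see that every such $z$ contains $\ell$ bases. Consider the family in which $d_j$ is repeated $z_j$ times, for $j\in J$. Edmonds' theorem \cite{edmonds} says that a finite family in $V$ contains $\ell$ disjoint bases of $V$ if, for every subspace $H\subset V$, at least $\ell\codim H$ of its members lie outside $H$. Every base has at least $\codim H$ members outside $H$. Thus Lemma \ref{vertices}, which applies by \ref{curves}, gives
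$$
\sum_{d_j\notin H}z_j\geq\ell\sum_{d_j\notin H}\omega_j\geq\ell\codim H.
$$
This completes the proof. \qed
\end{say}

For symmetric powers, we recover the bound of Corollary \ref{smooth} over every field.

\begin{cor}\label{sym}
Let $X$ and $B$ be as in Theorem \ref{main2}, and let $r\geq1$. If $L\cdot C\geq2r-1$ for every torus invariant curve $C$, then $H^i(X,\Sym^r\Omega^1_X(\log B)\otimes L)=0$ for every $i>0$.
\end{cor}

\begin{proof}
Put $\mathcal V=\Omega^1_X(\log B)$. We show by induction on $b$ that
$$
\wedge^{a_1}\mathcal V\otimes\cdots\otimes\wedge^{a_s}\mathcal V\otimes\Sym^b\mathcal V\otimes L
$$
has no higher cohomology if $\sum(a_h+1)+2b\leq2r$. For $b=0$, this is Theorem \ref{main2}, or the vanishing for $L$ itself when $s=0$. For $b>0$, the Koszul complex is a finite left resolution of $\Sym^b\mathcal V$ by the bundles $\wedge^c\mathcal V\otimes\Sym^{b-c}\mathcal V$, $1\leq c\leq b$. Since $(c+1)+2(b-c)\leq2b$, the inductive hypothesis applies to all its terms.
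\end{proof}

\section{Sharpness and the diagonal}\label{sec4}

We first test the two main theorems on projective space.

\begin{ex}\label{sharp}
Assume that $k$ has characteristic zero. Let $\lambda\neq\emptyset$ have columns $a_1\geq\cdots\geq a_r$, and let $n\geq a_1$. In the notation of Bott's algorithm (see \cite{bott} and \cite[Section 4.1]{weyman}), the bundle $\Sch_\lambda\Omega^1_{\mathbb P^n}\otimes\mathcal O(t)$ has weight $(t-|\lambda|,\lambda_1,\dots,\lambda_n)$. For $t=e(\lambda)$, the first entry is $r-1-a_r$, and exactly $a_r$ of the $\lambda_h$ are equal to $r$. After $a_r$ exchanges $(x,y)\mapsto(y-1,x+1)$, we reach the dominant weight $(r-1,\dots,r-1,\lambda_{a_r+1},\dots,\lambda_n)$. Hence
\begin{equation}\label{nonzero}
H^{a_r}\bigl(\mathbb P^n,\Sch_\lambda\Omega^1_{\mathbb P^n}\otimes\mathcal O(e(\lambda))\bigr)\neq0.
\end{equation}

Next, let $a_1,\dots,a_r$ be any positive integers with $r\geq2$ and sum $d$. By Pieri's rule, $\wedge^{a_1}\otimes\cdots\otimes\wedge^{a_r}$ contains $\Sch_\mu$ for the hook $\mu=(r,1^{d-r})$. We have $e(\mu)=d+r-2$. So \eqref{nonzero} gives
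$$
H^1\bigl(\mathbb P^n,\Omega^{a_1}_{\mathbb P^n}\otimes\cdots\otimes\Omega^{a_r}_{\mathbb P^n}\otimes\mathcal O(d+r-2)\bigr)\neq0
$$
for $n\geq d-r+1$. By semicontinuity, the same holds in every characteristic. Thus the bound in Theorem \ref{main2} is optimal for $r\geq2$.
\end{ex}

\begin{say}[Proof of Corollary \ref{transfer}]
Corollary \ref{smooth} shows that (c) implies (b), and (b) clearly implies (a). If $\ell\leq e(\lambda)$, then \eqref{nonzero} contradicts (a). \qed
\end{say}

\begin{say}[Proof of Corollary \ref{converse}]
One implication is a special case of Theorem \ref{main2}. For the other, let $C$ be a torus invariant curve of minimal degree $\ell=L\cdot C$, and assume $1\leq\ell\leq2r-2$. We take $B=0$ and write $L\simeq\mathcal O_X(D)$. Put $n=\dim X$ and $\rho=\dim V=\nu-n$.

The complex $(K(1)^{\otimes s})^\sim(D)$ resolves $(\Omega^1_X)^{\otimes s}\otimes L$. We will find $s\leq r$ such that its terms have no higher cohomology, and $z=D+\Div m$ such that $\chi((K(1)^{\otimes s})_z)<0$. As in \eqref{weights}, this gives a non-zero cohomology group of odd degree.

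A basis element of $(K(1)^{\otimes s})_z$ is a word of length $s$ in the $\theta_j$ and the members of a basis of $V$, in which $\theta_j$ occurs at most $z_j$ times. Hence $\chi((K(1)^{\otimes s})_z)$ is the coefficient of $y^s/s!$ in
\begin{equation}\label{series}
\exp(-\rho y)\prod_{j=1}^\nu\ \sum_{q=0}^{z_j}\frac{y^q}{q!}.
\end{equation}

Suppose that $\ell\geq2$. We put $s=\lceil\ell/2\rceil+1$, so that $s\leq r$ and $s\leq\ell$. The terms of the resolution are sums of nef line bundles by \ref{curves}. Let $m$ be a lattice point nearest to the middle of the edge of $P_D$ that corresponds to $C$. Then $n-1$ coordinates of $z$ are zero, and two others are $\lceil\ell/2\rceil$ and $\lfloor\ell/2\rfloor$. The remaining $\rho-1$ coordinates are at least $\ell$, as in the proof of Lemma \ref{vertices}. Modulo $y^{s+1}$, the series \eqref{series} is therefore
$$
\exp(y)-\frac{2y^s}{s!}\qquad\text{or}\qquad\exp(y)-\frac{y^{s-1}}{(s-1)!}-\frac{2y^s}{s!},
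$$
according as $\ell$ is even or odd. In both cases $\chi=-1$.

Suppose that $\ell=1$, and put $s=2$. If $D_u$ is reduced, then $D-D_u$ is the round-down of an ample $\mathbb Q$-divisor, so it has no higher cohomology. The same vanishing holds for $D-2D_j$. Indeed, $D-D_j$ is nef, so it has no higher cohomology on $X$ or on $D_j$, and its sections restrict surjectively to $D_j$. Thus the terms of the resolution are again acyclic. Let $m$ be an end point of the edge that corresponds to $C$. Then $z$ has exactly $\rho$ positive coordinates, and the number $c$ of those equal to $1$ is positive. Modulo $y^3$, the series \eqref{series} is $1-cy^2/2$. Hence $\chi=-c<0$. \qed
\end{say}

We now turn to the diagonal. Let $\mathcal I$ be its ideal in $X\times X$, and let $X_r\subset X\times X$ be the subscheme defined by $\mathcal I^{r+1}$.

\begin{cor}\label{diag}
Let $X$ be a non-singular projective toric variety over any field, and let $r\geq1$. Let $L$ and $L'$ be line bundles with $(L\otimes L')\cdot C\geq2r-1$ for every torus invariant curve $C$. Then $H^i(X_r,L\boxtimes L')=0$ for every $i>0$, and the restriction map
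$$
H^0(X_r,L\boxtimes L')\to H^0(X,L\otimes L')
$$
is surjective.
\end{cor}

\begin{proof}
The powers of $\mathcal I$ give a filtration of $(L\boxtimes L')|_{X_r}$ with quotients $\Sym^s\Omega^1_X\otimes L\otimes L'$, $0\leq s\leq r$. They have no higher cohomology, by the ampleness of $L\otimes L'$ for $s=0$ and by Corollary \ref{sym} for $s>0$.
\end{proof}

\begin{rem}
For ample $L$ and $L'$, Oda's conjecture says that every section of $L\otimes L'$ extends to all of $X\times X$. Corollary \ref{diag} shows that there is no obstruction of order at most $r$. Beyond this range the obstruction groups need not vanish, as $\mathbb P^1$ already shows. So the conjecture cannot be reached by the vanishing of these groups alone.
\end{rem}

\begin{rem}
We do not know whether Corollary \ref{smooth} holds for all $\lambda$ in positive characteristic. Nor do we know a version of Theorem \ref{main} for $\lambda_1\geq2$ when some $D_j\not\subset B$ is not $\mathbb Q$-Cartier.
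\end{rem}

\section{Appendix: The relative setting}\label{sec5}

The proof of Theorem \ref{main} also works over a toric base.

\begin{thm}\label{relative}
Let $f:X\to Y$ be a projective surjective toric morphism in characteristic zero, $B$ a reduced torus invariant Weil divisor on $X$, and $D$ an $f$-ample torus invariant $\mathbb Q$-divisor with $\Supp\{D\}\subset B$. Assume that $D_j$ is $\mathbb Q$-Cartier and $D-e(\lambda)D_j$ is $f$-ample for every torus invariant prime divisor $D_j\not\subset B$. Then
$$
R^if_*\bigl((\Sch_\lambda\widetilde\Omega^1_X(\log B)\otimes\mathcal O_X(\lfloor D\rfloor))^{**}\bigr)=0
$$
for every $i>0$.
\end{thm}

\begin{proof}
We may assume that $Y$ is affine. Then the support $|\Delta|$ of the fan of $X$ is a convex cone, and we have to prove the vanishing of the cohomology on $X$. The completeness of $X$ was used at two places in the proof of Theorem \ref{main}.

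The first is Lemma \ref{vertices}. For every maximal cone $\sigma$, we choose a point $m_\sigma$ as there. The polyhedron $P_D$ is now the sum of the convex hull of the $m_\sigma$ and the dual cone of $|\Delta|$. Every $v_j$ is non-negative on this dual cone. Hence $z_j\geq\sum t_\sigma h_j(m_\sigma)$ for $j\in J$, and the lemma remains true.

The second is the acyclicity of the terms of the resolution in \ref{proofmain}. Here we use \cite[Theorem 5.3]{fujino}, which gives $R^if_*\mathcal O_X(\lfloor A\rfloor)=0$ for $i>0$ and every $f$-nef torus invariant $\mathbb Q$-divisor $A$. The rest of the proof is unchanged.
\end{proof}

\end{document}
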